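\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Classical groups as the unions of proper subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of proper subgroups needed to cover a finite symplectic group or a finite simple orthogonal group of odd dimension, over every field and in every sufficiently large dimension. We do the same for large families of unitary groups and of orthogonal groups of plus type. For all these groups we also find the exact size of a largest pairwise generating set. The two numbers coincide, except for $\Sp_{2m}(q)$ with $mq$ odd.
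\end{abstract}

\maketitle

\section{Introduction}

Every non-cyclic finite group $G$ is a union of proper subgroups. Following Cohn \cite{C}, we write $\sigma(G)$ for the least number of subgroups in such a union. Tomkinson \cite{T} determined $\sigma(G)$ for solvable groups in 1997, and proposed the study of simple groups. A companion invariant is $\omega(G)$, the largest size of a subset of $G$ in which any two distinct elements generate $G$. A proper subgroup contains at most one element of such a subset, so $\omega(G)\le\sigma(G)$. Blackburn \cite{B} asked whether the ratio of these numbers tends to $1$ for non-abelian simple groups.

For rings the covering problem is solved. Lucchini and Mar\'oti \cite{LM} gave a formula for the simple rings $M_n(q)$, and Swartz and Werner \cite{SW} completed the list of covering numbers of rings. Much less is known about simple groups of Lie type. There are formulas for $\mathrm{PSL}_2(q)$ \cite{BFS} and for the Suzuki groups \cite{Lu}, and there are computations for individual groups \cite{GKS}. The closest earlier work is that of Britnell, Evseev, Guralnick, Holmes and Mar\'oti \cite{BEGHM} on $\sigma$ and $\omega$ for the linear groups of dimension at least $12$. To our knowledge, no exact formula for either invariant is known for any other family of classical groups of unbounded rank.

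This paper gives such formulas. We state them for quasisimple groups. Since the centre lies in the Frattini subgroup, they also hold for the simple quotients.

Let $V$ be the natural module of the group. Let $\pi_k$ be the number of totally singular $k$-subspaces of $V$. For $0<d<\dim V$ let $\nu_d$ be the number of unordered pairs $\{U,U^\perp\}$ with $U$ non-degenerate of dimension $d$; in the case of $\Omega^+_{2m}(q)$ we require $U$ to have minus type. Thus for $\Sp_{2m}(q)$, $\SU_{2m}(q)$ and $\Omega^+_{2m}(q)$ the number $\nu_d$ is
$$\frac{|\Sp_{2m}(q)|}{|\Sp_d(q)||\Sp_{2m-d}(q)|},\qquad
\frac{|\GU_{2m}(q)|}{|\GU_d(q)||\GU_{2m-d}(q)|},\qquad
\frac{|\mathrm{O}^+_{2m}(q)|}{|\mathrm{O}^-_d(q)||\mathrm{O}^-_{2m-d}(q)|}$$
respectively, divided by $2$ when $d=m$. For $\Sp_{2m}(q)$ we have
$$\pi_k=\prod_{i=0}^{k-1}\frac{q^{2m-2i}-1}{q^{i+1}-1},\qquad \pi_m=\prod_{i=1}^m(q^i+1).$$

There is an absolute constant $m_0$, independent of $q$, for which the following three theorems hold.

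\begin{thm}\label{t1}
Let $m\ge m_0$. For each group $G$ below we have $\sigma(G)=\omega(G)$, and the common value is as shown.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{llll}
(1)&\Sp_{2m}(q),& q\text{ even:}& q^{2m};\\
(2)&\Omega_{2m+1}(q),& q\text{ odd:}& \dfrac{q^{2m+1}-1}{q-1};\\
(3)&\SU_{2m}(q),& m\text{ even or }q\text{ odd:}&
\displaystyle\sum_{d\le m,\ d\text{ odd}}\nu_d+\prod_{i=1}^{m}(q^{2i-1}+1);\\
(4)&\Omega^+_{2m}(q),& m\text{ odd:}&
\displaystyle\sum_{0<d<m,\ d\text{ even}}\nu_d+\prod_{i=1}^{m-1}(q^{i}+1).
\end{array}$$
\end{thm}

For symplectic groups in odd characteristic the answer depends on the parity of $m$.

\begin{thm}\label{t2}
Let $G=\Sp_{2m}(q)$ with $q$ odd and $m\ge m_0$ even. Then, with the convention $\nu_{2m}=\infty$,
$$\sigma(G)=\omega(G)=\frac{|G|}{2|\Sp_m(q^2)|}+
\sum_{\substack{0<k\le m\\ k\equiv2\ (\mathrm{mod}\ 4)}}\bigl(\nu_k+\min\{\pi_k,\nu_{2k}\}\bigr).$$
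\end{thm}

\begin{thm}\label{t3}
Let $G=\Sp_{2m}(q)$ with $q$ odd and $m\ge m_0$ odd. Put
$$s=\frac{|G|}{2|\GU_m(q)|}+\sum_{0<d<m,\ d\text{ even}}\nu_d.$$
Then
$$\sigma(G)=s+\frac{q^m}{q^m+1}\,\pi_m+\frac{q^{2m-1}-1}{q-1}
\qquad\text{and}\qquad \omega(G)=s+\frac{\pi_m+\pi_1}{2}.$$
In particular, $\omega(G)<\sigma(G)$.
\end{thm}

So both invariants are now known for all simple groups of types $B_m$ and $C_m$ of large rank. In Theorem \ref{t3} the minimal cover that we construct is not a union of conjugacy classes of subgroups. Its optimality rests on an inequality of Erd\H{o}s--Ko--Rado type, Proposition \ref{ekr}, which compares the size of an intersecting family of maximal totally singular subspaces with the number of points that it covers.

Some of our tools are borrowed. The use of the Lov\'asz local lemma to construct pairwise generating sets is due to Blackburn \cite{B}. The weights of Section 3 are a variant of the definitely unbeatable sets of \cite{M,LM}. Non-semisimple elements with a unique proper non-zero invariant subspace are used in \cite{LM} for the same purpose as here. The proofs depend on the classification of finite simple groups through \cite{Ha,KL,Li}.

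We end with the limits of these results. The constant $m_0$ has not been computed. We obtain no formula for the unitary groups and the even-dimensional orthogonal groups that are absent from Theorem \ref{t1}.

\section{Examples}

In this section we construct the covers. Throughout the paper $G$ is one of the groups in the theorems and $m$ is large. Implied constants are absolute, and $o(1)$ tends to $0$ as $m\to\infty$, uniformly in $q$. The module $V$ has dimension $n$ over a field $F$ of characteristic $p$ and order $Q$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. A \emph{point} is a $1$-subspace and a \emph{generator} is a maximal totally singular subspace. We write $[k]=(q^k-1)/(q-1)$. The sets counted by $\pi_k$ and $\nu_d$ are denoted by $\cP_k$ and $\cN_d$. A linear map is \emph{cyclic} if its minimal and characteristic polynomials agree.

For a monic irreducible polynomial $f\ne t$ over $F$ with a zero $\zeta$, let $f^*$ be the minimal polynomial of $\zeta^{-1}$, or of $\zeta^{-q}$ in the unitary case. We use the following standard description of isometries; see \cite{W}.

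\begin{lemma}\label{blocks}
Let $x$ be an isometry of $V$. Then $V$ is an orthogonal sum of non-degenerate $x$-invariant subspaces, called blocks, of the following kinds.
\begin{enumerate}
\item A block $A(d,e)$, of dimension $de$, on which $x$ is cyclic with minimal polynomial $f^e$, where $f=f^*$ has degree $d$. Here $d$ is odd in the unitary case and even otherwise. If $e$ is even, the block has an invariant totally singular subspace of half its dimension. In the orthogonal case the block has type $(-1)^e$.
\item A block $B(d,e)$, of dimension $2de$, on which $x$ is cyclic with minimal polynomial $(ff^*)^e$, where $f\ne f^*$ has degree $d$. It is the direct sum of two invariant totally singular subspaces.
\item In the symplectic and orthogonal cases, a block on which $x$ or $-x$ is unipotent. In the symplectic case with $q$ odd, we may take it to consist of one Jordan block of even size, or of two Jordan blocks of the same odd size.
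\end{enumerate}
Blocks of the first two kinds exist for all such $f$ and all $e$. If $e\ge2$, their socles are totally singular.
\end{lemma}

We abbreviate $A(d,1)$ and $B(d,1)$ to $A(d)$ and $B(d)$.

Suppose that $q$ is odd and that $V$ is symplectic or orthogonal. Fix a non-square $\delta\in F$, and call a linear map $\theta$ a \emph{root} if $\theta^2=\delta$. In the symplectic case a self-adjoint root turns $V$ into a symplectic space over $\F_{q^2}$, so that $m$ is even, and a skew-adjoint root turns $V$ into a unitary space. Let $\cT^+$ and $\cT^-$ be the sets of pairs $\{\theta,-\theta\}$ of these two kinds. They are $G$-orbits (the first when $m$ is even), and
$$|\cT^+|=\frac{|G|}{2|\Sp_m(q^2)|},\qquad |\cT^-|=\frac{|G|}{2|\GU_m(q)|}.$$

\begin{lemma}\label{roots}
A cyclic isometry $x$ commutes with a root if and only if all irreducible factors of its minimal polynomial have even degree. The root is then unique up to a sign on each primary component. On a block $A(d,e)$ it is self-adjoint if $4\mid d$, and skew-adjoint otherwise. On a block $B(d,e)$ with $d$ even it can be chosen self-adjoint.
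\end{lemma}

\begin{proof}
The centralizer algebra $F[x]$ is a product of local rings. In each of them the square roots of $\delta$ correspond bijectively to those in the residue field. On $A(d,e)$ the adjoint map induces the automorphism of order $2$ of the residue field $\F_{q^d}$, and this multiplies $\sqrt\delta$ by $(-1)^{d/2}$. On $B(d,e)$ the adjoint map interchanges the two local factors. We choose a root in one factor and its adjoint in the other.
\end{proof}

\begin{lemma}\label{sizes}
In the symplectic case, $\nu_{2k}\ge q^{3m}\pi_k$ for $2\le k\le 2m/3$, and $\pi_{2k}\ge q^{3m}\pi_k$ for $2\le k\le m/3$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{logs}
\log_q\nu_d=d(2m-d)+O(1),\qquad \log_q\pi_k=2km-\tfrac12(3k^2-k)+O(1).
\end{equation}
Up to $O(1)$, the logarithms of $\nu_{2k}/\pi_k$ and $\pi_{2k}/\pi_k$ are $2km-(5k^2+k)/2$ and $2km-(9k^2-k)/2$. These functions are concave in $k$, and are at least $4m-17$ at the ends of the respective intervals.
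\end{proof}

The next six examples give all the upper bounds for $\sigma(G)$.

\begin{example}\label{e1}
For $q$ even, $\Sp_{2m}(q)$ is the union of the stabilizers of the $q^{2m}$ quadratic forms that polarize to the symplectic form.
\end{example}

This is a theorem of Dye \cite{D}.

\begin{example}\label{e2}
For $q$ odd, $\Omega_{2m+1}(q)$ is the union of the stabilizers of the $[2m+1]$ points of $V$.
\end{example}

Indeed, an isometry of determinant $1$ of an orthogonal space of odd dimension has the eigenvalue $1$.

\begin{example}\label{e3}
The group $\SU_{2m}(q)$ is the union of the stabilizers of the generators and of the members of the sets $\cN_d$ with $d\le m$ odd.
\end{example}

Indeed, if all blocks of an element have even dimension, then it fixes a generator by Lemma \ref{blocks}.

\begin{example}\label{e4}
For $m$ odd, $\Omega^+_{2m}(q)$ is the union of the stabilizers of the generators in one of the two families and of the members of the sets $\cN_d$ with $d<m$ even.
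\end{example}

\begin{proof}
Suppose that $x\in G$ fixes no non-degenerate subspace of even dimension and minus type. Then $e$ is even in every block $A(d,e)$. Such a block has dimension divisible by $4$ and contains an invariant generator.

The generalized eigenspaces for $\pm1$ have even dimension, since $\det x=1$ and the other blocks have even dimension. Let $U$ be one of them, and suppose that $U\neq0$. It has plus type, and the unipotent isometry $\pm x|_U$ preserves both families of generators of $U$. For odd $q$ this holds because it has odd order. For even $q$ it holds because $x-1$ has even rank on $V$, and hence on $U$. Each family has size prime to $p$, so $x$ fixes a member of each. In particular, $x$ fixes a generator of $V$.

As $m$ is odd, there is either such a space $U$ or a block $B(d,e)$ with $de$ odd. In both cases this summand has invariant generators from both families. Therefore so does $V$.
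\end{proof}

\begin{example}\label{e5}
For $q$ odd and $m$ even, $\Sp_{2m}(q)$ is the union of the stabilizers of the members of the following sets: $\cT^+$; and, for every $k\le m$ with $k\equiv2\pmod 4$, the set $\cN_k$ and the smaller of $\cP_k$ and $\cN_{2k}$. (We take $\cP_k$ if $k=m$ or if the sizes agree.)
\end{example}

\begin{proof}
Let $x\in G$. We may assume that all its blocks have dimension divisible by $4$, and that on some block $U$ it commutes with no self-adjoint root. By Lemmas \ref{blocks} and \ref{roots}, $U$ is $A(k,e)$ or $B(k/2,e)$ with $k\equiv2\pmod4$ and $e$ even, or a single Jordan block of size $2e$ with $e$ even. In the last case put $k=2$. In all cases $\dim U=ke$, and $U$ contains an invariant totally singular $k$-space. So we are done if $\cP_k$ was chosen. Otherwise $2m/3<k<m$ by Lemma \ref{sizes}. Then $e=2$ and $\{U,U^\perp\}\in\cN_{2k}$.
\end{proof}

\begin{example}\label{e6}
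Let $mq$ be odd and let $P_0$ be a point. Then $\Sp_{2m}(q)$ is the union of the stabilizers of the members of $\cT^-$, of the members of the sets $\cN_d$ with $d<m$ even, of the generators not containing $P_0$, and of the points of $P_0^\perp$.
\end{example}

\begin{proof}
Suppose that $x$ fixes no member of $\cT^-$ and no member of any $\cN_d$. Then $V$ is a single block. If it were $A(d,e)$, we would have $d\equiv2\pmod4$, and $x$ would commute with a skew-adjoint root. So $V$ is a block $B(d,e)$, or $\pm x$ is unipotent. It follows that
\begin{equation}\label{two}
\text{$x$ fixes two complementary generators, or a generator and a point in it.}
\end{equation}
Of two complementary generators, at least one misses $P_0$. A generator containing $P_0$ lies in $P_0^\perp$. The claim follows.
\end{proof}

Since $\pi_m/(q^m+1)$ generators contain $P_0$, this cover has the size stated in Theorem \ref{t3}.

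\section{Reductions}

We need the following information on maximal subgroups.

\begin{lemma}\label{max}
The group $G$ has at most $q^{m/2}/8$ conjugacy classes of maximal subgroups. Every maximal subgroup $K$ is of one of the following kinds.
\begin{enumerate}
\item $K$ is reducible. It is the stabilizer of a totally singular subspace, of a non-degenerate subspace, or of a non-singular point in an orthogonal space.
\item $G=\Sp_{2m}(q)$ with $q$ even, and $K$ is the stabilizer of a quadratic form.
\item $|K|\le|G|^{0.51}$, and one of the following holds:
\begin{enumerate}
\item $K$ is the stabilizer of an unordered pair of complementary $m$-spaces;
\item $K$ is the normalizer of a quadratic extension field of $F$ in $\mathrm{End}(V)$;
\item $K\le F^\times\GL_n(F_0)$ in a suitable basis, where $[F:F_0]=2$.
\end{enumerate}
\item $|K|\le|G|^{0.35}$.
\end{enumerate}
Case \textup{(3b)} does not occur in $\SU_{2m}(q)$. In $\Omega^+_{2m}(q)$ with $m$ odd, it occurs only when $q$ is odd and the field is generated by a self-adjoint root. In $\Sp_{2m}(q)$ with $q$ odd, it gives the stabilizers of the members of $\cT^\pm$.
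\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Ha} there are fewer than $2n^{5.2}+n\log_2\log_2q$ classes. For the rest we use Aschbacher's theorem and the description of the classes $\cC_1,\dots,\cC_8$ in \cite[Chapters 3 and 4]{KL}. The classes $\cC_1$ and $\cC_8$ give (1) and (2). A subgroup in $\cC_2$, $\cC_3$ or $\cC_5$ has order at most $|G|^{1/b+o(1)}$, where $b$ is the number of summands, the degree of the extension field, or the degree of $F$ over the subfield. This gives (3) if $b=2$, and (4) if $b\ge3$. Subgroups in $\cC_4$, $\cC_6$ and $\cC_7$ have order at most $|G|^{1/4+o(1)}$. Modulo scalars, any other maximal subgroup has order less than $Q^{3n}$ or has an alternating socle of degree at most $n+2$, by \cite{Li}. The final assertions are read off from \cite[Section 4.3]{KL}.
\end{proof}

We call the irreducible subgroups in (3) \emph{intermediate}, and those in (4) \emph{small}.

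A \emph{test element} is a cyclic element of $G$ with at most $10$ invariant subspaces of each dimension. Its centralizer has order at most $Q^n=|G|^{o(1)}$. A \emph{system} is a collection $\cX$ of pairwise disjoint sets of test elements, each of size at least $|G|^{0.4}$. A member of $\cX$ is \emph{big} if its size is at least $|G|^{0.6}$. For a maximal subgroup $K$ put
$$w(K)=\sum_{X\in\cX}\frac{|X\cap K|}{|X|}.$$
Let $c(x,K)$ be the number of conjugates of $K$ containing $x$, and let $c(K)$ be its maximum over $x\in\bigcup\cX$. Since $K$ is self-normalizing,
\begin{equation}\label{fix}
c(x,K)=|G:K|\,\frac{|x^G\cap K|}{|x^G|}\le|C_G(x)|.
\end{equation}
If $K$ is reducible, then $c(K)\le10$. We call $K$ \emph{harmless} if it meets at most one member of $\cX$, or if $c(K)w(K)\le q^{-m/2}$. A harmless subgroup has $w(K)\le1$.

\begin{prop}\label{main}
Let $\cX$ be a system.
\begin{enumerate}
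\item If $\bigcup\cX$ is covered by maximal subgroups $K$ with $w(K)\le1$, then there are at least $|\cX|$ of them.
\item If all maximal subgroups are harmless, then $\omega(G)\ge|\cX|$.
\item Every small subgroup is harmless. So is every intermediate subgroup that meets only big members of $\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the numbers $w(K)$ add up to at least $|\cX|$. In (3) the disjointness of the members gives $w(K)\le|G|^{-0.05}$, while $c(K)\le|G|^{o(1)}$ by \eqref{fix}.

For (2), choose elements $g_X\in X$ uniformly and independently. For $X\ne Y$ let $E_{XY}$ be the event that $\langle g_X,g_Y\rangle\ne G$. Fix $X$ and condition on $g_X=g$. The sum over $Y$ of the conditional probabilities of $E_{XY}$ is at most $\sum w(K)$, where $K$ runs over the maximal subgroups that contain $g$ and meet at least two members of $\cX$. Each conjugacy class of subgroups contributes at most $q^{-m/2}$. Hence $\sum_Y\Pr(E_{XY})\le1/8$ by Lemma \ref{max}.

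The event $E_{XY}$ is mutually independent of the events that involve neither $X$ nor $Y$. The remaining events have total probability at most $1/4$, so the product of the numbers $1-2\Pr(E)$ over these events is at least $1/2$. The local lemma \cite[Lemma 5.1.1]{AS}, applied with the parameters $2\Pr(E)$, shows that with positive probability none of the events occurs.
\end{proof}

Our systems are mostly built as follows. Let $\cO$ be a transitive $G$-set, and let $x$ be a test element with exactly one fixed point on $\cO$. Put
$$\cX(x,\cO)=\{x^G\cap G_o : o\in\cO\}.$$
This is a partition of $x^G$ into $|\cO|$ sets of size $|G|^{1-o(1)}/|\cO|$. So it is a system if $|\cO|\le|G|^{0.59}$, and its members are big if $|\cO|\le|G|^{0.39}$. By \eqref{fix}, its contribution to $w(K)$ is
\begin{equation}\label{load}
c(x,K)\,\frac{|\cO|}{|G:K|}.
\end{equation}

It remains to control the intermediate subgroups. We call a test element $x$ \emph{generic} if it has an eigenvalue $\zeta$ for which $\eta=\zeta^{Q-1}$ has the following two properties.
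\begin{enumerate}
\item[(G1)] $\F_p(\eta)=F(\zeta)$.
\item[(G2)] If $\xi$ is an eigenvalue of $x$ that is not conjugate to $\zeta$ over $F$, then $\xi^{Q-1}$ is not conjugate to $\eta$ over $\F_p$.
\end{enumerate}

\begin{lemma}\label{generic}
Let $x$ be generic, and suppose that $q$ is odd or that $x$ is semisimple. Then $x$ lies in no subgroup of type \textup{(3c)}, and it does not interchange two complementary subspaces. If $q$ is odd and $x$ normalizes a pair of roots $\{\theta,-\theta\}$, then $x$ commutes with $\theta$.
\end{lemma}

\begin{proof}
Let $d=[F(\zeta):F]$. By (G2), at most $d$ distinct eigenvalues of $x^{Q-1}$ are conjugate to $\eta$ over $\F_p$. If $x\in F^\times\GL_n(F_0)$, then $x^{Q-1}\in\GL_n(F_0)$, and so all conjugates of $\eta$ over $F_0$ are eigenvalues of $x^{Q-1}$. By (G1) there are $2d$ of them, a contradiction.

Let $q$ be odd. If $-\zeta$ were an eigenvalue of $x$, then by (G2) some automorphism of $F(\zeta)$ would send $\zeta$ to $-\zeta$. It would fix $\eta$, against (G1). So $x$ is not similar to $-x$. In particular, $x$ neither interchanges two complementary subspaces nor conjugates $\theta$ to $-\theta$.

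Let $q$ be even. The characteristic polynomial of a map interchanging two complementary subspaces is a polynomial in $t^2$, hence a square. That of a cyclic semisimple element is square-free.
\end{proof}

\begin{lemma}\label{exist}
The following shapes are realized by generic test elements of $G$, whenever the total dimension is $2m$ and the degrees have the parity required in Lemma \ref{blocks}:
\begin{enumerate}
\item in $\Sp_{2m}(q)$, the shapes $A(d,e)$ and $A(d,e)\perp A(d')$ with $e\le4$, and $B(m)$;
\item in $\SU_{2m}(q)$, the shapes $A(m,2)$ and $A(d,e)\perp A(d',e)$ with $e\le2$;
\item in $\Omega_{2m}^+(q)$, the shapes $A(d)\perp A(d')$ and $B(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the shapes with blocks of kind $A$. Choose a block whose irreducible polynomial has the largest degree, say $r$. Then $r\ge2m/5$. If there is a second block, of degree $r'$, we give it an eigenvalue of order $Q^{r'/2}+1$; such an element has degree $r'$ over $F$. Let $E$ be the field of order $Q^r$, and let $T\le E^\times$ have order $|E|^{1/2}+1$. We look for an eigenvalue $\zeta\in T$ for the first block.

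In the unitary case the norm from $E$ to $F$ maps $T$ onto the group of order $q+1$. In the orthogonal case with $q$ odd the spinor norm is non-trivial on $T$; see \cite{Hu}. It follows that, in all cases, the resulting isometry lies in $G$ whenever $\zeta$ has degree $r$ and belongs to a suitable coset of a subgroup of index at most $q+1$ in $T$.

The subfield of index $2$ in $E$ contains at most two elements of $T$. The other proper subfields have at most $2|E|^{1/3}$ elements in total. We exclude these values of $\eta$. We also exclude the at most $n^2\log_2Q$ values that are conjugate over $\F_p$ to some $\xi^{Q-1}$, with $\xi$ an eigenvalue of the second block. Each $\eta$ arises from fewer than $Q$ elements $\zeta$. As $m$ is large, some $\zeta$ in the coset survives. It satisfies (G1) and (G2), and distinct blocks have distinct irreducible polynomials. So the element is cyclic. Its invariant subspaces correspond to the monic divisors of its minimal polynomial, and there are at most $10$ of these.

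For $B(m)$ let $\zeta$ be a square in $E^\times$, where $|E|=q^m$. This ensures that the element lies in $G$. We need $\eta$ to generate $E$ and not to be conjugate to $\eta^{-1}$ over $\F_p$. An automorphism of $E$ that inverts a generator of the field has order $2$. So only $O(|E|^{1/2})$ values of $\eta$ are excluded, and we finish as before.
\end{proof}

From now on, an element specified by one of these shapes is understood to be a generic test element. We write $x_d$ for an element of shape $A(d)\perp A(2m-d)$, and $y$ for one of shape $B(m)$. Both are semisimple and have exactly two proper non-zero invariant subspaces. By Lemma \ref{generic}, $x_d$ has exactly one fixed point on $\cN_d$. Likewise $y$ has exactly one fixed point on the $G$-orbit $\cD$ of unordered pairs of complementary generators. Both $\cN_d$ and $\cD$ have size at most $|G|^{1/2+o(1)}$.

\section{Proof of Theorem \ref{t1}}

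By Examples \ref{e1}--\ref{e4} and Proposition \ref{main}, it is enough to find in each case a system of the stated size for which all maximal subgroups are harmless. Small subgroups need no further mention.

\begin{prop}
Let $G=\Sp_{2m}(q)$ with $q$ even. Then $\omega(G)\ge q^{2m}$.
\end{prop}

\begin{proof}
Let $x$ have shape $A(2m)$. The difference of two quadratic forms with the same polarization is the square of a linear form. Neither $x$ nor $y$ has the eigenvalue $1$, so each fixes exactly one of the forms in Example \ref{e1}. This form has minus type for $x$ and plus type for $y$. Let $\cO^-$ and $\cO^+$ be the two orbits of forms, and take $\cX=\cX(x,\cO^-)\cup\cX(y,\cO^+)$.

All members are big, so intermediate subgroups are harmless. The stabilizer of a form meets one member. The only reducible maximal subgroups that meet a member are stabilizers of generators. They have index $\pi_m\ge q^{m^2/2}$, and are harmless by \eqref{load}.
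\end{proof}

\begin{prop}
Let $G=\Omega_{2m+1}(q)$ with $q$ odd. Then $\omega(G)\ge[2m+1]$.
\end{prop}

\begin{proof}
The group $G$ has three orbits on points: the singular points, and the non-singular points $P$ with $P^\perp$ of minus or of plus type. For the first orbit take a unipotent element with a single Jordan block. For the other two take elements that are trivial on $P$ and act on $P^\perp$ as $A(2m)$ and $B(m)$, with eigenvalues of orders $(q^m+1)/2$ and $(q^m-1)/2$ respectively. These are squares of isometries, so they lie in $G$. All three are test elements, and each fixes exactly one point of $V$.

Let $\cX$ be the union of the three resulting systems. Its members are big, and a point stabilizer meets just one of them. Every other reducible maximal subgroup is the stabilizer of a totally singular or non-degenerate subspace of dimension between $2$ and $m$, and has index at least $q^{4m-O(1)}$. It is harmless by \eqref{load}.
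\end{proof}

\begin{prop}
Let $G=\SU_{2m}(q)$, where $m$ is even or $q$ is odd. Then $\omega(G)\ge\pi_m+\sum\nu_d$, where the sum is over odd $d\le m$.
\end{prop}

\begin{proof}
If $m$ is odd, let $z$ have shape $A(m,2)$. If $m$ is even, write $m=a+b$ with $a$, $b$ odd and $|a-b|\le2$, and let $z$ have shape $A(a,2)\perp A(b,2)$. In both cases $z$ fixes exactly one generator, and no non-degenerate subspace of odd dimension. Let $\cX$ be the union of $\cX(z,\cP_m)$ and the systems $\cX(x_d,\cN_d)$ with $d\le m$ odd. Here
$$\log_q\pi_k=k(4m-3k)+O(1),\qquad\log_q\nu_d=2d(2m-d)+O(1),$$
and $\log_q|G|=4m^2+O(1)$. In particular, the members of $\cX(z,\cP_m)$ are big.

Let $K$ be an intermediate subgroup containing a conjugate of some $x_d$. By Lemma \ref{generic}, $d=m$ and $K$ is the stabilizer of a member of $\cN_m$. Then $m$ is odd, so $q$ is odd, and the same lemma shows that $K$ contains no conjugate of $z$. Thus $K$ meets just one member of $\cX$. All other intermediate subgroups meet only big members.

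The stabilizer of a generator, or of a non-degenerate subspace of odd dimension, meets one member. Any other reducible maximal subgroup $K$ that meets a member occurs for even $m$, and has index at least $\min\{\pi_a,\pi_b,\nu_{2a}\}\ge q^{5m^2/4-O(m)}$. It meets only members of $\cX(z,\cP_m)$. Since $\pi_m=q^{m^2+O(1)}$, it is harmless by \eqref{load}.
\end{proof}

\begin{prop}
Let $G=\Omega^+_{2m}(q)$ with $m$ odd. Then $\omega(G)\ge\pi_m/2+\sum\nu_d$, where the sum is over even $d$ with $0<d<m$.
\end{prop}

\begin{proof}
As $m$ is odd, complementary generators lie in different families. So $\cD$ is the edge set of a regular bipartite graph, which has a perfect matching. Let $\cX$ consist of the members of $\cX(y,\cD)$ belonging to the edges of this matching, together with the members of all the systems $\cX(x_d,\cN_d)$. A reducible maximal subgroup meets at most one member of $\cX$.

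We claim that no intermediate subgroup contains a conjugate of $x_d$ or of $y$. We use Lemma \ref{generic}, which excludes type (3c) at once. For type (3a), note that $x_d$ has no invariant $m$-space. The two invariant $m$-spaces of $y$ lie in different families, so the stabilizer of this pair in $G$ is reducible. For type (3b), the element would commute with a self-adjoint root. This contradicts Lemma \ref{roots}: the irreducible polynomials of $y$ have odd degree, and one block of $x_d$ has degree congruent to $2$ modulo $4$.
\end{proof}

We have $\pi_m=\prod_{i=1}^m(q^{2i-1}+1)$ in the unitary case, and $\pi_m/2=\prod_{i=1}^{m-1}(q^i+1)$ in the last case. Theorem \ref{t1} follows.

\section{Proof of Theorem \ref{t2}}

Let $G=\Sp_{2m}(q)$ with $q$ odd and $m$ even. In this section $k$ and $l$ denote positive integers that are at most $m$ and congruent to $2$ modulo $4$. By Example \ref{e5}, we need a system of the stated size for which all maximal subgroups are harmless.

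Let $x_0$ have shape $A(2m)$. By Lemmas \ref{roots} and \ref{generic}, it has exactly one fixed point on $\cT^+$. Put $e_k=4$ if $4\mid m$ and $k\le m/3$, and put $e_k=2$ otherwise. Let $z_k$ have shape
$$A(k,e_k)\perp A(2m-ke_k),$$
where the second block is absent if $k=m$. The non-zero totally singular invariant subspaces of $z_k$ are one $k$-space and, if $e_k=4$, one $2k$-space. For $k<m$ its only proper non-zero non-degenerate invariant subspaces are its two blocks, and these form its only pair of complementary proper invariant subspaces. The element $z_m$ has no such pair.

The system $\cX$ consists of the members of $\cX(x_0,\cT^+)$, the members of all $\cX(x_k,\cN_k)$, and, for each $k$, the members of a system $\mathcal Z_k$ defined as follows.

If $k\le2m/3$ or $k=m$, put $\mathcal Z_k=\cX(z_k,\cP_k)$. By \eqref{logs} we have $\pi_k\le|G|^{1/3+o(1)}$, so these members are big.

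Let $2m/3<k<m$. Let $\cO_k$ be the set of pairs $(W,U)$, where $U$ is a non-degenerate $2k$-space and $W$ is a totally singular $k$-subspace of $U$. This is a $G$-orbit on which $z_k$ has exactly one fixed point, and
$$\log_q|\cO_k|=4k(m-k)+k^2/2+O(m)\le 8m^2/7+O(m).$$
So $|\cO_k|\le|G|^{4/7+o(1)}$, and $\cX(z_k,\cO_k)$ is a system. Now $\cO_k$ is the edge set of a biregular bipartite graph on $\cP_k\cup\cN_{2k}$. By Hall's theorem, some matching saturates the smaller side. Let $\mathcal Z_k$ consist of the members of $\cX(z_k,\cO_k)$ that belong to the edges of this matching.

By Lemma \ref{sizes} we have $|\mathcal Z_k|=\min\{\pi_k,\nu_{2k}\}$ for every $k$. So $\cX$ has the required size.

\begin{lemma}
Every intermediate subgroup $K$ is harmless.
\end{lemma}

\begin{proof}
All our elements are generic, so Lemma \ref{generic} applies. A subgroup of type (3c) meets no member of $\cX$.

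Let $K$ have type (3a). It can contain only conjugates of $x_m$, or of an element $z_k$ with $ke_k=m$. If $m\equiv2\pmod4$, only the first possibility occurs, and $K$ meets at most one member. If $4\mid m$, only the second occurs, and $K$ meets only big members.

By Lemma \ref{roots}, no $x_k$ or $z_k$ commutes with a self-adjoint root. So the stabilizer of a member of $\cT^+$ meets just one member of $\cX$.

Finally, let $K$ be the stabilizer of a member of $\cT^-$. By Lemma \ref{roots}, it can contain only conjugates of the $x_k$ and of $z_m$, and $c(K)\le2$. We have $|G:K|=q^{m^2+m+O(1)}$. By \eqref{logs} and \eqref{load},
$$w(K)\le\frac{2\bigl(\pi_m+\sum_k\nu_k\bigr)}{|G:K|}\le m\,q^{-m+O(1)}.$$
So $K$ is harmless.
\end{proof}

\begin{lemma}
Every reducible maximal subgroup $K$ is harmless.
\end{lemma}

\begin{proof}
The stabilizer of a totally singular $k$-space can meet only members of $\mathcal Z_k$, and it meets at most one of them. The stabilizer of a non-degenerate subspace of dimension congruent to $2$ modulo $4$ contains no conjugate of any $z_l$, and so it meets just one member.

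Next let $K$ be the stabilizer of a member of $\cN_{2k}$ with $2m/3<k<m$. It meets at most one member of $\mathcal Z_k$. Suppose that it contains a conjugate of $z_l$ with $l\ne k$. Then $2k\in\{le_l,\,2m-le_l\}$. If $e_l=4$, then $4\mid m$ and both these numbers are divisible by $8$, whereas $2k$ is not. If $e_l=2$, then $l=m-k$. But then $4\mid m$ and $l<m/3$, which contradicts the definition of $e_l$. Hence $K$ meets at most one member of $\cX$.

Any other reducible maximal subgroup $K$ can meet only members of the systems $\mathcal Z_k$ with $k\le2m/3$. If it meets a member of $\mathcal Z_k$, then $|G:K|\ge\nu_{2k}$ when $e_k=2$, and $|G:K|\ge\min\{\pi_{2k},\nu_{4k}\}$ when $e_k=4$. In both cases $|G:K|\ge q^{3m}\pi_k$ by Lemma \ref{sizes}. Therefore $w(K)\le10mq^{-3m}$ by \eqref{load}, and $K$ is harmless.
\end{proof}

Theorem \ref{t2} now follows from Proposition \ref{main}.

\section{Proof of Theorem \ref{t3}}

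Let $G=\Sp_{2m}(q)$ with $mq$ odd. Let $\Gamma$ be the graph on the generators with edge set $\cD$. Its eigenvalues are
\begin{equation}\label{eig}
(-1)^jq^{\binom m2+(m-j)(1-j)}\qquad(0\le j\le m),
\end{equation}
where $j=0$ gives the valency, with multiplicity one; see \cite{St} or \cite[Section 2]{DRSS}. Put
$$\alpha=\frac{\pi_m}{q^m+1},\qquad\beta=\frac{\alpha}{q^{m-1}+1}.$$
These are the numbers of generators containing a given point and a given totally singular $2$-space.

A set $\cE$ of generators is \emph{intersecting} if it contains no edge of $\Gamma$. The bound $|\cE|\le\alpha$ is due to Stanton \cite{St}, and the case of equality was studied by Pepe, Storme and Vanhove \cite{PSV}. We need a refinement. Let $\partial\cE$ be the set of points lying in at least one member of $\cE$.

\begin{prop}\label{ekr}
If $\cE$ is intersecting, then $|\cE|-|\partial\cE|\le\alpha-[2m-1]$.
\end{prop}

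\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$, let $J$ be the all-one matrix, and put
$$M=I+q^{-\binom m2}A-\alpha^{-1}J.$$
The matrix $M$ annihilates the constant vectors, and by \eqref{eig} all its eigenvalues lie in $[0,2]$. Let $\chi$ be the characteristic vector of $\cE$, and put $\Delta=\alpha-|\cE|$. Then $\chi^TM\chi=|\cE|\Delta/\alpha$. It follows that $\Delta\ge0$ and $\chi^TM\chi\le\Delta$. We may assume that $\Delta<[2m-1]$, and it is enough to prove that $|\partial\cE|\ge[2m-1]$.

This is clear if, for some point $P$, all points of $P^\perp$ lie in $\partial\cE$. Suppose that there is no such point. Let $P\in\partial\cE$, and choose a point $P'\subseteq P^\perp$ outside $\partial\cE$. Then $R=P+P'$ is a totally singular $2$-space. Let $\psi$ be the characteristic vector of the set of $\beta$ generators containing $R$. None of these belongs to $\cE$.

Let $r$ be the number of members of $\cE$ that meet $R$ trivially. If $L$ is such a member, then a generator $L'\supseteq R$ is complementary to $L$ exactly when $L'/R$ is complementary to the generator $((L\cap R^\perp)+R)/R$ of $R^\perp/R$. There are $q^{\binom{m-1}2}$ such $L'$. The other members of $\cE$ are complementary to no generator containing $R$. Hence
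$$\psi^TM\chi=\frac{r}{q^{m-1}}-\frac{|\cE|}{q^{m-1}+1}.$$
The Cauchy--Schwarz inequality for the form $M$ gives $|\psi^TM\chi|\le\sqrt{2\beta\Delta}\le q^m\sqrt\beta$. So the number of members of $\cE$ containing $P$ is at most
$$|\cE|-r\le\frac{|\cE|}{q^{m-1}+1}+q^{2m}\sqrt\beta\le\beta+q^{2m}\sqrt\beta.$$
This holds for every $P\in\partial\cE$. Counting incidences, we obtain
$$|\partial\cE|\ge\frac{(\alpha-\Delta)[m]}{\beta+q^{2m}\sqrt\beta}
=(q^{m-1}+1)[m]\bigl(1-O(q^{2m}\beta^{-1/2})\bigr).$$
Finally, $(q^{m-1}+1)[m]=[2m-1]+q^{m-1}$ and $\beta\ge q^{\binom{m-1}2}$. As $m$ is large, this gives $|\partial\cE|>[2m-1]$.
\end{proof}

Both formulas of the theorem will be proved with systems of the following form. Let $x_0$ have shape $A(2m)$. By Lemmas \ref{roots} and \ref{generic}, it has exactly one fixed point on $\cT^-$. Let $\cX_0$ be the union of $\cX(x_0,\cT^-)$ and the systems $\cX(x_d,\cN_d)$ with $d<m$ even. Then $|\cX_0|=s$.

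Let $\cD_0\subseteq\cD$, let $\mathcal B$ be a set of points, and for every $P\in\mathcal B$ let $L_P$ be a generator containing $P$. Let $Z_P$ be the set of unipotent elements of $G$ with a single Jordan block that fix $P$ and $L_P$. Such an element has exactly one invariant subspace of each dimension, and those of dimension at most $m$ are totally singular. The group $G$ is transitive on the $|G|^{1/4+o(1)}$ incident pairs of a point and a generator, so $Z_P$ is big. Let $\cX$ consist of the members of $\cX_0$, the members of $\cX(y,\cD)$ belonging to $\cD_0$, and the sets $Z_P$. This is a system, and
\begin{equation}\label{count}
|\cX|=s+|\cD_0|+|\mathcal B|.
\end{equation}

\begin{lemma}\label{odd}
For such a system, every maximal subgroup is harmless, except possibly the stabilizers of totally singular subspaces of dimension $m-1$ or $m$. The stabilizer $K$ of a totally singular $(m-1)$-space has $w(K)\le1$.
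\end{lemma}

\begin{proof}
An element of $Z_P$ has odd order, has a single invariant $m$-space, and commutes with no root. So it lies in no subgroup of type (3a) or (3b). To the other elements we apply Lemma \ref{generic}. A subgroup of type (3c) meets only sets $Z_P$, and these are big. A subgroup of type (3a) can contain only conjugates of $y$, and it meets at most one member. The element $y$ commutes with no root. Each $x_d$ has a block of degree divisible by $4$, so it commutes with no skew-adjoint root. Hence a subgroup of type (3b) meets just one member.

The stabilizer of a non-degenerate subspace or of a point meets at most one member. Let $K$ be the stabilizer of a totally singular $k$-space $W$ with $2\le k\le m-1$. It meets only those sets $Z_P$ for which $P\subseteq W\subseteq L_P$, and there are at most $[k]$ of them. The stabilizer of $(P,L_P)$ normalizes $Z_P$ and is transitive on the $k$-spaces between $P$ and $L_P$. The number of these spaces is the Gaussian coefficient $\binom{m-1}{k-1}_q$. Therefore
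$$w(K)\le[k]\Big/\binom{m-1}{k-1}_q.$$
For $k=m-1$ the right-hand side is $1$. For $2\le k\le m-2$ it is at most $q^{k-(k-1)(m-k)}\le q^{4-m}$, so $K$ is harmless.
\end{proof}

\begin{prop}
We have $\sigma(G)=s+\pi_m-\alpha+[2m-1]$.
\end{prop}

\begin{proof}
The upper bound is Example \ref{e6}. Let $\cC$ be a cover of $G$ by maximal subgroups, and let $\cL$ be the set of generators whose stabilizers are not in $\cC$. Let $\cD_0$ be the set of edges of $\Gamma$ inside $\cL$. Deleting from $\cL$ one end of each such edge leaves an intersecting set $\cE$ with $|\cD_0|\ge|\cL|-|\cE|$. Put $\mathcal B=\partial\cE$, choose each $L_P$ in $\cE$, and form the system $\cX$.

The cover $\cC$ contains $\pi_m-|\cL|$ stabilizers of generators, and none of them meets a member of $\cX$. So $\bigcup\cX$ is covered by the other subgroups in $\cC$. These satisfy $w(K)\le1$ by Lemma \ref{odd}. By Proposition \ref{main}(1), \eqref{count} and Proposition \ref{ekr},
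\begin{align*}
|\cC|&\ge\pi_m-|\cL|+s+|\cD_0|+|\partial\cE|\\
&\ge s+\pi_m-|\cE|+|\partial\cE|\ge s+\pi_m-\alpha+[2m-1].\qedhere
\end{align*}
\end{proof}

\begin{prop}
We have $\omega(G)=s+(\pi_m+\pi_1)/2$.
\end{prop}

\begin{proof}
In a pairwise generating set, at most $s$ elements fix a member of $\cT^-$ or of some $\cN_d$. By \eqref{two}, each of the other elements fixes at least two members of $\cP_1\cup\cP_m$. No such subspace is fixed by two elements of the set. This proves the upper bound.

For the lower bound let $\mathcal B$ be the set of all points. Choose the generators $L_P$ one at a time, so that any two of them meet in dimension at most $m-2$. This is possible because each choice rules out $1+q[m]$ generators, and $\pi_1(1+q[m])<\alpha$.

Both $\pi_1$ and $\pi_m$ are even. Since $q\ge3$, the valency of $\Gamma$ is
$$\pi_m\prod_{i=1}^m(1+q^{-i})^{-1}>\pi_m\exp(-1/2)>0.6\,\pi_m.$$
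After deleting the $\pi_1$ vertices $L_P$, we are left with a graph of even order in which every vertex is adjacent to more than half of the vertices. By Dirac's theorem it has a Hamilton cycle, and hence a perfect matching. Let $\cD_0$ be this matching, and form the system $\cX$.

The stabilizer of a totally singular subspace of dimension $m-1$ or $m$ now meets at most one member of $\cX$. By Lemma \ref{odd}, all maximal subgroups are harmless. Proposition \ref{main}(2) and \eqref{count} give $\omega(G)\ge s+(\pi_m-\pi_1)/2+\pi_1$.
\end{proof}

The last two propositions prove Theorem \ref{t3}.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem{B} S. R. Blackburn, Sets of permutations that generate the symmetric group pairwise, \emph{J. Combin. Theory Ser. A} 113 (2006), 1572--1581.

\bibitem{BEGHM} J. R. Britnell, A. Evseev, R. M. Guralnick, P. E. Holmes and A. Mar\'oti, Sets of elements that pairwise generate a linear group, \emph{J. Combin. Theory Ser. A} 115 (2008), 442--465.

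\bibitem{BFS} R. A. Bryce, V. Fedri and L. Serena, Subgroup coverings of some linear groups, \emph{Bull. Austral. Math. Soc.} 60 (1999), 227--238.

\bibitem{C} J. H. E. Cohn, On $n$-sum groups, \emph{Math. Scand.} 75 (1994), 44--58.

\bibitem{DRSS} M. De Boeck, M. Rodgers, L. Storme and A. \v{S}vob, Cameron--Liebler sets of generators in finite classical polar spaces, \emph{J. Combin. Theory Ser. A} 167 (2019); arXiv:1712.06176.

\bibitem{D} R. H. Dye, Interrelations of symplectic and orthogonal groups in characteristic two, \emph{J. Algebra} 59 (1979), 202--221.

\bibitem{GKS} M. Garonzi, L.-C. Kappe and E. Swartz, On integers that are covering numbers of groups, arXiv:1805.09047.

\bibitem{Ha} J. H\"as\"a, Growth of cross-characteristic representations of finite quasisimple groups of Lie type, \emph{J. Algebra} 407 (2014); arXiv:1112.3941.

\bibitem{Hu} B. Huppert, Singer-Zyklen in klassischen Gruppen, \emph{Math. Z.} 117 (1970), 141--150.

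\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{Li} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) 50 (1985), 426--446.

\bibitem{LM} A. Lucchini and A. Mar\'oti, Rings as the unions of proper subrings, \emph{Algebr. Represent. Theory} 15 (2012), 1035--1047.

\bibitem{Lu} M. S. Lucido, On the covers of finite groups, in \emph{Groups St Andrews 2001 in Oxford}, Vol. II, Cambridge University Press, 2003.

\bibitem{M} A. Mar\'oti, Covering the symmetric groups with proper subgroups, \emph{J. Combin. Theory Ser. A} 110 (2005), 97--111.

\bibitem{PSV} V. Pepe, L. Storme and F. Vanhove, Theorems of Erd\H{o}s--Ko--Rado type in polar spaces, \emph{J. Combin. Theory Ser. A} 118 (2011), 1291--1312.

\bibitem{St} D. Stanton, Some Erd\H{o}s--Ko--Rado theorems for Chevalley groups, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 160--163.

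\bibitem{SW} E. Swartz and N. J. Werner, The covering numbers of rings, arXiv:2112.01667.

\bibitem{T} M. J. Tomkinson, Groups as the union of proper subgroups, \emph{Math. Scand.} 81 (1997), 191--198.

\bibitem{W} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.

\end{thebibliography}

\end{document}
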